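\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand\bR{{\mathbb R}}
\newcommand\e{{\mathbb E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
\Large A short proof of Yaskov's existence theorem for Riemann-Stieltjes integrals
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Yaskov's sufficient condition for the existence of $\int_a^b Y dX$ and of the accompanying error bound, with the constant $6$ in place of $92$. The proof compares two arbitrary partitions by bisecting both of them the same number of times.
\end{abstract}

\section{Introduction}

This note concerns the convergence of integral sums for $\int_a^b YdX$ when $X$ need not have bounded variation or be a semimartingale. We give a simpler proof of a general criterion for such convergence.

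The classical criteria are due to Young \cite{Y1}, \cite{Y2} and are stated in terms of generalized variations of $X$ and $Y$. Their abstract form is the sewing lemma of Gubinelli \cite{G} and of Feyel and de La Pradelle \cite{FP}. Yaskov \cite{Ya} found a criterion that also covers integrals such as $\int_0^1 I(B_H>0)\,dB_H$, where $B_H$ is a fractional Brownian motion with $H>1/2$. He assumes only that splitting an interval $[s,t]$ changes an integral sum by at most $f(s,t)$, where $f$ grows with the interval and $f(s,t)/(t-s)^2$, along with two boundary terms, is integrable.

The proof in \cite{Ya} has two substantial steps. The first is a bound that holds uniformly over all partitions of an interval. It is obtained by allocating the partition points recursively to dyadic subintervals. The second step adds up these bounds, each consisting of four terms, over the cells of another partition. This requires several families of planar sets and a proof of disjointness for each. The allocation argument was later used by L\^e \cite{L1}, \cite{L2}, who credits Yaskov's subsequent paper \cite{Ya2}. We know \cite{Ya2} only through L\^e's account.

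The two familiar short proofs of the sewing lemma do not cover this theorem as they stand. Young's removal of points needs $f$ to be a function of a superadditive control. The other proof uses repeated bisection of an interval (see \cite{FP}, \cite{FPM} and, for the resulting series, Ruzmaikina \cite{R}). Its difficulty is to relate the dyadic limit to other partitions. For $f$ depending only on $t-s$, Feyel, de La Pradelle and Mokobodzki \cite{FPM} first treat partitions into $m$ equal parts, using a bound whose dependence on $m$ disappears in the limit. They then reach general partitions by continuity or, failing that, by a limit along an ultrafilter.

Our argument is closest to that of \cite{FPM}. What we add is the following observation. If two \emph{arbitrary} partitions are both bisected $k$ times, the ratios of their cell lengths do not change. Each cell of one therefore contains a bounded number of points of the other, uniformly in $k$, and the triangle inequality is enough to compare the two sums. This removes the first step of \cite{Ya}. The second step disappears as well, because the error is now a single series, which can be compared with the integral of $f(s,t)/(t-s)^2$ directly.

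The idea of bounding a value of $f$ by its average over larger intervals is taken from \cite{Ya}. We average over the usual Whitney rectangles in the coordinates (midpoint, length), where disjointness is evident. Changing a partition one point at a time goes back to \cite{Y1}.

Section 2 states the theorem and the inequality behind it, and Section 3 draws some consequences. Section 4 and the Appendix contain the proofs, which rely on none of the cited results.

\section{Main results}

Fix $a<b$ and $p\geqslant1$, and write $\|\cdot\|_p$ for the $L_p$-norm. Throughout, $f=f(s,t)$, $a\leqslant s\leqslant t\leqslant b$, is a non-negative function that vanishes for $s=t$ and is monotone, in the sense that $f(u,v)\leqslant f(s,t)$ whenever $[u,v]\subseteq[s,t]$.\footnote{Such a function is Lebesgue measurable: up to a null set, $\{f>c\}$ is the region above the graph of a monotone function.} We consider stochastic processes $X$ and $Y$ on $[a,b]$ satisfying
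\begin{equation}\label{e1}
\|(Y(u)-Y(s))\,(X(t)-X(u))\|_p\leqslant f(s,t),\qquad a\leqslant s<u<t\leqslant b.
\end{equation}
Yaskov's condition is the finiteness of
\[
I_f(a,b)=\int_a^b\!\int_s^b\frac{f(s,t)}{(t-s)^2}\,dt\,ds+\int_a^b\frac{f(a,t)}{t-a}\,dt+\int_a^b\frac{f(s,b)}{b-s}\,ds+f(a,b).
\]

The cells of a partition $P=\{a=t_0<\ldots<t_n=b\}$ are the intervals $[t_{i-1},t_i]$, and its mesh is the largest of their lengths. Let $P_k$ be obtained by dividing every cell of $P$ into $2^k$ equal parts. Put
\[
S(P)=\sum_{i=1}^nY(t_{i-1})(X(t_i)-X(t_{i-1})),
\]
\[
F(P)=\sum_{i=1}^nf(t_{i-1},t_i),\qquad R(P)=\sum_{k=0}^\infty F(P_k).
\]

The following is Theorem 2.1 of \cite{Ya}, where the error bound is $92\,I_g(a,b)$.

\begin{theorem}\label{t1}
Suppose that \eqref{e1} holds and $I_f(a,b)$ is finite. Then the forward sums $S(P)$ have a limit $\int_a^bYdX$ in $L_p$ as the mesh of $P$ tends to zero. If $P$ is any partition, $d$ is its mesh, and $g(s,t)=f(s,t)I(t<s+3d)$, then
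\begin{equation}\label{e2}
\Big\|\int_a^bYdX-S(P)\Big\|_p\leqslant R(P)\leqslant 6\,I_g(a,b).
\end{equation}
\end{theorem}

We deduce it from a direct comparison of two sums.

\begin{theorem}\label{t2}
Under \eqref{e1}, any two partitions $P$ and $Q$ of $[a,b]$ satisfy
\begin{equation}\label{e3}
\|S(P)-S(Q)\|_p\leqslant R(P)+R(Q).
\end{equation}
\end{theorem}

\noindent{\bf Remark 1.} Suppose that \eqref{e1} is strengthened to
\[
\|(Y(u)-Y(s))\,(X(t)-X(w))\|_p\leqslant f(s,t),\qquad u,w\in[s,t].
\]
Taking $w=s$, we see that a sum $\sum_iY(s_i)(X(t_i)-X(t_{i-1}))$ with arbitrary $s_i\in[t_{i-1},t_i]$ differs from $S(P)$ by at most $F(P)\leqslant R(P)$ in norm. Theorem \ref{t1} therefore extends to these Riemann-Stieltjes sums, with the bounds in \eqref{e2} doubled.

\medskip
\noindent{\bf Remark 2.} We use only the symmetry, subadditivity and completeness of $\|\cdot\|_p$. Hence, as in \cite{Ya}, it may be replaced by $\e[|\xi|/(1+|\xi|)]$, which gives convergence in probability. Likewise, $Y(s)(X(t)-X(s))$ may be replaced by any function $\Xi(s,t)$ with values in a Banach space such that $\|\Xi(s,u)+\Xi(u,t)-\Xi(s,t)\|\leqslant f(s,t)$ for $s<u<t$.

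\section{Applications}

The uniform bound on which the original proof rests (Theorem 2.2 of \cite{Ya}) now becomes a consequence, with the same constant.

\begin{proposition}\label{p1}
If \eqref{e1} holds and $a\leqslant t_0<\ldots<t_n\leqslant b$, then
\[
\Big\|\sum_{i=1}^n(Y(t_{i-1})-Y(t_0))(X(t_i)-X(t_{i-1}))\Big\|_p\leqslant 8\,I_f(t_0,t_n).
\]
\end{proposition}

In examples, $R(P)$ is often easier to evaluate than $I_g(a,b)$. Let $f(s,t)=V(t-s)$, where $V$ is non-decreasing, $V(0)=0$, and $\int_0^{b-a}V(h)h^{-2}dh<\infty$. Then $I_f(a,b)<\infty$, and \eqref{e2} with $P=\{a,b\}$ gives the error bound $\sum_{k\geqslant0}2^kV(2^{-k}(b-a))$. By Remark 2, this recovers the estimate in the additive sewing lemma of \cite{FPM}, including its discontinuous case.

A singularity at an endpoint is handled just as directly.

\begin{proposition}\label{p2}
Let \eqref{e1} hold on $[0,T]$ with $f(s,t)=K(t-s)^\alpha t^{-\beta}$ for $s<t$, where $K>0$, $\alpha>1$ and $0\leqslant\beta<1$. Then the forward sums converge in $L_p$, and every partition $P$ of mesh $d$ satisfies
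\[
\Big\|\int_0^TYdX-S(P)\Big\|_p\leqslant\frac{K\,T^{1-\beta}\,d^{\alpha-1}}{(1-\beta)(1-2^{1-\alpha})}.
\]
\end{proposition}

For example, take $X=B_H$ and $Y=G(B_H)$, where $1/2<H<1$ and $G$ is non-decreasing with $\int_\bR e^{-\varepsilon u^2}dG(u)<\infty$ for all $\varepsilon>0$. For $1\leqslant p<q<H/(1-H)$, the Gaussian estimates of \cite{Ya} give the hypothesis of Proposition \ref{p2} with $\alpha=H+H/q$ and $\beta=H/q$. The proposition then yields the rate $d^{H+H/q-1}$ obtained there.

\section{Proofs}

\noindent{\bf Proof of Theorem \ref{t1}.} We combine Theorem \ref{t2} with an integral test for the series $R(P)$, which is proved in the Appendix.

\begin{lemma}\label{l1}
Let $P$ have mesh $d$, let $2<\lambda\leqslant4$, and put $g(s,t)=f(s,t)I(t<s+\lambda d)$. Then
\[
\Big(\frac12-\frac1\lambda\Big)R(P)\leqslant I_g(a,b).
\]
\end{lemma}

The case $\lambda=3$ is the second inequality in \eqref{e2}. As $d\to0$, the three integrals in $I_g(a,b)$ tend to zero by dominated convergence, and $g(a,b)=0$ once $3d\leqslant b-a$. So $R(P)\to0$ as the mesh of $P$ tends to zero.

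By \eqref{e3}, the variables $S(P)-S(\{a,b\})$ belong to $L_p$ and satisfy the Cauchy criterion as the mesh tends to zero. Hence the sums $S(P)$ have a limit in $\|\cdot\|_p$. Letting the mesh of $Q$ tend to zero in \eqref{e3} gives the first inequality in \eqref{e2}. $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{t2}.} We may assume that $R(P)$ and $R(Q)$ are finite. Inserting a point $u$ into a cell $[s,t]$ changes a forward sum by
\[
(Y(u)-Y(s))(X(t)-X(u)),
\]
which has norm at most $f(s,t)$. Suppose that a partition $\Pi'$ is obtained from a partition $\Pi$ by inserting at most $N$ points into each cell. Inserting them one at a time and using the monotonicity of $f$, we get
\begin{equation}\label{e4}
\|S(\Pi')-S(\Pi)\|_p\leqslant N\,F(\Pi).
\end{equation}
With $N=1$, this gives $\|S(P_{j+1})-S(P_j)\|_p\leqslant F(P_j)$, and similarly for $Q$. Hence, for all $k$,
\[
\|S(P_k)-S(P)\|_p\leqslant R(P),\qquad \|S(Q_k)-S(Q)\|_p\leqslant R(Q).
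\]

Choose an integer $N$ such that, among all cells of $P$ and of $Q$, the longest is at most $N$ times as long as the shortest. The same $N$ works for $P_k$ and $Q_k$, since all lengths are divided by $2^k$. Thus the interior of a cell of $P_k$ contains at most $N$ points of $Q_k$, and vice versa. Comparing both $P_k$ and $Q_k$ with $P_k\cup Q_k$ by \eqref{e4}, we obtain
\[
\|S(P)-S(Q)\|_p\leqslant R(P)+R(Q)+N\big(F(P_k)+F(Q_k)\big).
\]
Now $F(P_k)$ and $F(Q_k)$ are terms of convergent series, so they tend to zero as $k\to\infty$. This proves \eqref{e3}. $\square$

\medskip
\noindent{\bf Proof of Proposition \ref{p1}.} Work on $[t_0,t_n]$, with $P=\{t_0,\ldots,t_n\}$ and $Q=\{t_0,t_n\}$. The sum in question is $S(P)-S(Q)$. By Lemma \ref{l1} with $\lambda=4$, both $R(P)$ and $R(Q)$ are at most $4I_f(t_0,t_n)$. It remains to apply \eqref{e3}. $\square$

\medskip
\noindent{\bf Proof of Proposition \ref{p2}.} The function $f(s,t)=K(t-s)^{\alpha-\beta}(1-s/t)^\beta$ is monotone. Since $t^{-\beta}$ is non-increasing,
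\[
F(P)\leqslant Kd^{\alpha-1}\sum_{i=1}^n(t_i-t_{i-1})\,t_i^{-\beta}\leqslant Kd^{\alpha-1}\,\frac{T^{1-\beta}}{1-\beta}.
\]
Apply this to $P_k$, whose mesh is $2^{-k}d$, and sum over $k$. This shows that $R(P)$ does not exceed the asserted bound. In particular, $R(P)\to0$ as $d\to0$, and the last paragraph of the proof of Theorem \ref{t1} applies. $\square$

\section*{Appendix A}

\noindent{\bf Proof of Lemma \ref{l1}.} For $x\in[a,b]$ and $h>0$, put
\[
\bar f(x,h)=f\big(a\vee(x-h/2),\;b\wedge(x+h/2)\big).
\]
Let $[u,v]\subseteq[a,b]$ have length $\ell>0$. If $x\in[u,v]$ and $h\geqslant2\ell$, then $[x-h/2,x+h/2]$ contains $[u,v]$, so $f(u,v)\leqslant\bar f(x,h)$. Therefore
\[
\Big(\frac12-\frac1\lambda\Big)f(u,v)=\int_u^v\!\int_{2\ell}^{\lambda\ell}\frac{f(u,v)}{h^2}\,dh\,dx\leqslant\int_u^v\!\int_{2\ell}^{\lambda\ell}\frac{\bar f(x,h)}{h^2}\,dh\,dx.
\]
Let $[u,v]$ run over the cells of all $P_k$, $k\geqslant0$. The rectangles $(u,v)\times(2\ell,\lambda\ell)$ are disjoint, because two distinct cells whose interiors meet differ in length by a factor of at least $2$, and $\lambda\leqslant4$. Summing, we get
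\begin{equation}\label{e5}
\Big(\frac12-\frac1\lambda\Big)R(P)\leqslant\int_a^b\!\int_0^{\lambda d}\frac{\bar f(x,h)}{h^2}\,dh\,dx.
\end{equation}

Substitute $s=x-h/2$ and $t=x+h/2$; the Jacobian is $1$. On the domain of integration we have $s<b$, $t>a$ and $0<t-s<\lambda d$, so the integrand equals $g(a\vee s,b\wedge t)/(t-s)^2$. The domain splits into four parts, which match the four terms of $I_g(a,b)$.

The part $a\leqslant s<t\leqslant b$ gives the first term. The parts $s<a<t\leqslant b$ and $a\leqslant s<b<t$ give at most the second and third terms, since
\[
\int_{-\infty}^a\frac{ds}{(t-s)^2}=\frac1{t-a},\qquad\int_b^\infty\frac{dt}{(t-s)^2}=\frac1{b-s}.
\]
In the remaining part, $s<a$ and $t>b$. With $L=b-a$, this forces $L<h<\lambda d\leqslant4L$ and confines $x$ to the interval $(b-h/2,a+h/2)$ of length $h-L$. This part therefore gives at most
\[
g(a,b)\int_L^{4L}\frac{h-L}{h^2}\,dh=\Big(\ln4-\frac34\Big)g(a,b)\leqslant g(a,b).
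\]
Hence the right-hand side of \eqref{e5} is at most $I_g(a,b)$. $\square$

\end{document}
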